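\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\tp}{\otimes}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PR}{P^2_R(M)}
\newcommand{\GA}{\Gamma^2_R(M)}
\newcommand{\SY}{{\rm Sym}^2_R(M)}
\newcommand{\ga}[1]{\gamma_2(#1)}
\newcommand{\mr}[1]{\stackrel{#1}{\longrightarrow}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[The universal quadratic map on a module]{A short proof of the structure theorem for the universal quadratic map on a module}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a module over a commutative ring $R$. Gaudier and Hartl described the target $\PR$ of the universal $R$-quadratic map on $M$ as an explicit extension of $M$. Its kernel is built from $\SY$, $\GA$ and the ideal $I_2$ generated by the elements $r^2-r$. We give a short, self-contained proof of this theorem and of the universal property of $I_2$ on which it depends. Each of the two steps comes down to observing that a certain map is linear. We also obtain a closed formula for the isomorphism identifying the kernel.
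\end{abstract}

\maketitle

The quadratic maps between modules over a commutative ring $R$ defined by Gaudier and Hartl \cite{GH} include both the homogeneous quadratic maps of Roby \cite{Rob} and, for $R=\Z$, Passi's normalized polynomial maps of degree $\le 2$ on abelian groups \cite{Pa68}. Those with domain $M$ are represented by a module $\PR$. The main theorem of \cite{GH}, Theorem 4.3 there, provides an exact sequence
\[
0\longrightarrow K(M)\mr{\varphi}\PR\mr{\varepsilon}M\longrightarrow 0,
\]
where $K(M)$ is an amalgamated sum of $\SY$ and $I_2\tp\GA$, together with formulas for the operations of $\PR$. The case $R=\Z$ goes back to Passi \cite{Pa69}.

There are two things to prove: that $\varphi$ exists, and that it is injective. Existence depends on the fact that $I_2$ represents quadratic derivations \cite[Theorem 3.6]{GH}, a result recently used in \cite{GHV}. The equivalent presentation of $I_2$ had been published in 2007 by Pr\'oszy\'nski \cite{Pr}; see also \cite{MP}. (We know the statement of \cite{Pr} but have not seen its proof.) Gaudier and Hartl first derive a presentation of $P^2_R(R)$, and then expand the value of a quadratic derivation on an arbitrary element $\sum\lambda_i(r_i^2-r_i)$ into double sums. For injectivity they define operations on the set $K(M)\times M$. One must then check the module axioms, and that $x\mapsto(0,x)$ is quadratic; these verifications are left to the reader.

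Our proof needs no presentation of $P^2_R(R)$, no such expansion, and no verification of module axioms. For existence, we notice that the identity to be proved is linear, although it does not look so, and therefore has to be tested on generators only. For injectivity, we write down the inverse of $\varphi$. It comes from a map on the free module over the set $M$ which turns out to be linear on the relations of $M$; this takes two computations, one for each defining relation of $K(M)$. The module structure on $K(M)\times M$ is then a consequence. Encoding an extension by a linear map on the relations of a free presentation is of course a classical device \cite[Chapter III]{ML}.

Section \ref{sec:def} contains the definitions, section \ref{sec:der} treats the ideal $I_2$, and section \ref{sec:main} proves the theorem. We use nothing beyond the universal properties of $\tp$, ${\rm Sym}^2_R$ and $\Gamma^2_R$.

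\section{Cross-effects and cross-actions}
\label{sec:def}

Throughout, $R$ is a commutative ring with $1$, and modules, linear maps and tensor products are taken over $R$. The definitions below are those of \cite{GH}. Any map $f:M\to N$ between modules has a \emph{cross-effect} $d_f$ and \emph{cross-actions} $f_r$, $r\in R$, given by
\[
d_f(x,y)=f(x+y)-f(x)-f(y),\qquad f_r(x)=f(rx)-rf(x).
\]
Thus $f$ is linear exactly when all of these vanish.

\begin{defn}\label{df:quad}
The map $f$ is \emph{$R$-quadratic} if $d_f$ is bilinear and $f_s(rx)=r^2f_s(x)$ for all $r,s\in R$ and $x\in M$. It is \emph{homogeneous} $R$-quadratic if $d_f$ is bilinear and $f(rx)=r^2f(x)$.
\end{defn}

In \cite{GH} the condition on $f_s$ is phrased as the linearity of $x\mapsto f(rx)-r^2f(x)$. When $d_f$ is bilinear this map is additive, and both conditions amount to $f(rsx)-r^2f(sx)-sf(rx)+r^2sf(x)=0$.

We write $\gamma_2:M\to\GA$ for the universal homogeneous $R$-quadratic map, and $w:\SY\to\GA$ for the linear map with $w(xy)=d_{\gamma_2}(x,y)$. Then
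\begin{equation}\label{eq:gamma}
\gamma_2\Bigl(\sum_i a_ix_i\Bigr)=\sum_i a_i^2\,\ga{x_i}+\sum_{i<j}a_ia_j\,w(x_ix_j).
\end{equation}

\subsubsection*{The module $\PR$}
Let $F$ be the free module with basis $(e(x))_{x\in M}$. Let $u\mapsto\bar u$ be the linear map $F\to M$ sending $e(x)$ to $x$, and let $L$ be its kernel. The cross-effect and cross-actions of the map $e:M\to F$ take values in $L$. So $L$ contains the submodule $Q$ generated by the elements
\begin{equation}\label{eq:Q}
\begin{gathered}
d_e(x+y,z)-d_e(x,z)-d_e(y,z),\qquad d_e(rx,sy)-rs\,d_e(x,y),\\
e_s(rx)-r^2e_s(x),
\end{gathered}
\end{equation}
for $x,y,z\in M$ and $r,s\in R$. By definition $\PR=F/Q$, and $p(x)$ is the class of $e(x)$; written out, \eqref{eq:Q} gives the three defining relations of \cite[\S1]{GH}. The map $p$ is then the universal $R$-quadratic map on $M$. The linear map $\varepsilon:\PR\to M$, $\varepsilon(p(x))=x$, is onto, and its kernel is $L/Q$.

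\section{Quadratic derivations and the ideal $I_2$}
\label{sec:der}

Put $D(r)=r^2-r$, and let $I_2$ be the ideal of $R$ generated by all $D(r)$. Note that $2=D(2)\in I_2$.

\begin{defn}
A map $\delta$ from $R$ to a module $N$ is a \emph{quadratic derivation} if for all $r,s\in R$
\begin{align}
\delta(r+s)&=\delta(r)+\delta(s)+rs\,\delta(2),\label{eq:add}\\
\delta(rs)&=r\,\delta(s)+s^2\,\delta(r).\label{eq:mult}
\end{align}
\end{defn}

The map $D$ is an example. If $\delta=\lambda D$ with $\lambda:I_2\to N$ linear, then $\delta(a)=(a-1)\lambda(a)$ for all $a\in I_2$. We construct $\lambda$ by proving this identity on its would-be graph.

\begin{thm}[\cite{Pr}, \cite{GH}]\label{th:der}
For every quadratic derivation $\delta:R\to N$ there is a unique linear map $\lambda:I_2\to N$ such that $\lambda(D(r))=\delta(r)$ for all $r\in R$.
\end{thm}

\begin{proof}
Let $U\subset I_2\oplus N$ be the submodule generated by the pairs $(D(r),\delta(r))$. It projects onto $I_2$, so it suffices to show that $(0,n)\in U$ implies $n=0$; then $U$ is the graph of the required map.

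Exchanging $r$ and $s$ in \eqref{eq:mult} gives $D(r)\delta(s)=D(s)\delta(r)$. By bilinearity, all $(a,n),(b,m)\in U$ satisfy
\[
am=bn;\qquad\text{in particular}\quad a\,\delta(r)=D(r)\,n,\quad a\,\delta(2)=2n.
\]
It follows that the map
\[
\Phi:U\to N,\qquad \Phi(a,n)=\delta(a)-(a-1)n,
\]
is linear. Indeed, by \eqref{eq:add} and \eqref{eq:mult} its cross-effect and cross-actions are
\[
ab\,\delta(2)-am-bn=0\qquad\text{and}\qquad a^2\delta(r)-D(r)\,an=0 .
\]
For a generator $(a,n)=(D(r),\delta(r))$ we have $r\cdot r=r+a$. Applying $\delta$ gives
\[
(r+r^2)\,n=n+\delta(a)+2rn,
\]
that is, $\Phi(a,n)=0$. Hence $\Phi=0$. Since $\delta(0)=0$ by \eqref{eq:add}, any $(0,n)\in U$ satisfies $n=\Phi(0,n)=0$.
\end{proof}

\begin{rem}
The relation $D(r)\delta(s)=D(s)\delta(r)$ and the value of $\delta(D(r))$ are taken from the proof in \cite{GH}, and the identity $\Phi=0$ is implicit at the end of the calculation made there. What we add is the linearity of $\Phi$, which makes the rest of that calculation unnecessary.
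\end{rem}

\section{The structure of $\PR$}
\label{sec:main}

\subsubsection*{Notations}
Let $K(M)$ be the module generated by the images of two linear maps
\[
\theta_1:\SY\to K(M),\qquad \theta_2:I_2\tp\GA\to K(M),
\]
subject to the following relations, for $a\in I_2$ and $x,y\in M$:
\begin{align}
\theta_2(a\tp w(xy))&=a\,\theta_1(xy),\label{eq:K1}\\
\theta_2(2\tp\ga{x})&=\theta_1(x^2).\label{eq:K2}
\end{align}
This is the pushout of $\SY\leftarrow(I_2\tp\SY)\oplus\GA\to I_2\tp\GA$ by which $K(M)$ is defined in \cite[\S4]{GH}. It is generated by the elements $\theta_1(xy)$ and $\theta_2(D(r)\tp\ga{x})$.

We first construct $\varphi$, along the lines of \cite{GH}.

\begin{lem}\label{lm:phi}
There is a linear map $\varphi:K(M)\to\PR$, natural in $M$, such that
\[
\varphi\theta_1(xy)=d_p(x,y),\qquad \varphi\theta_2(D(r)\tp\ga{x})=p_r(x).
\]
\end{lem}

\begin{proof}
The symmetric bilinear map $d_p$ induces a linear map $\varphi_1:\SY\to\PR$. Next,
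\begin{equation}\label{eq:dp}
d_{p_r}(x,y)=d_p(rx,ry)-r\,d_p(x,y)=D(r)\,d_p(x,y),\qquad p_2(x)=d_p(x,x).
\end{equation}
So $p_r$ is homogeneous $R$-quadratic, and may be viewed as an element of $\Hom(\GA,\PR)$. The map $r\mapsto p_r$ is a quadratic derivation, because
\begin{align*}
p_{r+s}(x)-p_r(x)-p_s(x)&=d_p(rx,sx)=rs\,p_2(x),\\
p_{rs}(x)-r\,p_s(x)&=p_r(sx)=s^2p_r(x).
\end{align*}
Theorem \ref{th:der} thus yields a linear map $\varphi_2:I_2\tp\GA\to\PR$ sending $D(r)\tp\ga{x}$ to $p_r(x)$. The two equations \eqref{eq:dp} say that $\varphi_1,\varphi_2$ satisfy \eqref{eq:K1} and \eqref{eq:K2}, so they induce $\varphi$. Naturality is clear on generators.
\end{proof}

To go in the opposite direction, write $u\in F$ as $u=\sum_i a_i\,e(x_i)$ with distinct $x_i$, and put
\begin{equation}\label{eq:q}
q(u)=\sum_i\theta_2\bigl(D(a_i)\tp\ga{x_i}\bigr)+\sum_{i<j}a_ia_j\,\theta_1(x_ix_j)\ \in K(M).
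\end{equation}
This depends neither on the numbering nor on terms with $a_i=0$. The formula imitates the familiar expansion $\sum_i\binom{a_i}{2}x_i^2+\sum_{i<j}a_ia_jx_ix_j$ from the case $R=\Z$.

\begin{lem}\label{lm:psi}
The restriction $\psi:L\to K(M)$ of $-q$ is linear, and
\[
\psi(d_e(x,y))=\theta_1(xy),\qquad \psi(e_r(x))=\theta_2(D(r)\tp\ga{x}).
\]
\end{lem}

\begin{proof}
Let $u=\sum a_i\,e(x_i)$ and $v=\sum b_i\,e(x_i)$. From $D(a+b)-D(a)-D(b)=2ab$ and \eqref{eq:K2} we get
\[
d_q(u,v)=\sum_i a_ib_i\,\theta_1(x_i^2)+\sum_{i\ne j}a_ib_j\,\theta_1(x_ix_j)=\theta_1(\bar u\bar v).
\]
From $D(ra)-rD(a)=a^2D(r)$, \eqref{eq:K1} and \eqref{eq:gamma} we get
\begin{align*}
q_r(u)&=\sum_i a_i^2\,\theta_2\bigl(D(r)\tp\ga{x_i}\bigr)+\sum_{i<j}a_ia_j\,\theta_2\bigl(D(r)\tp w(x_ix_j)\bigr)\\
&=\theta_2\bigl(D(r)\tp\ga{\bar u}\bigr).
\end{align*}
Both expressions vanish for $u\in L$ and arbitrary $v\in F$. Hence $\psi$ is linear. Moreover, for any $v\in F$ the element $e(\bar v)-v$ lies in $L$, so that
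\[
q\bigl(e(\bar v)-v\bigr)+q(v)=q(e(\bar v))=0,
\]
the last equality because $D(1)=0$. Thus $\psi(e(\bar v)-v)=q(v)$. Now take $v=e(x)+e(y)$, where $q(v)=d_q(e(x),e(y))=\theta_1(xy)$, and $v=r\,e(x)$, where $q(v)=\theta_2(D(r)\tp\ga{x})$.
\end{proof}

We can now prove \cite[Theorem 4.3]{GH}.

\begin{thm}\label{th:main}
Let $M$ be any module over any commutative ring $R$. Then
\[
0\longrightarrow K(M)\mr{\varphi}\PR\mr{\varepsilon}M\longrightarrow 0
\]
is a natural exact sequence, and the inverse of $\varphi:K(M)\to\Ker\varepsilon=L/Q$ is induced by $-q$. Furthermore, the operations
\begin{align*}
(k,x)+(k',y)&=\bigl(k+k'-\theta_1(xy),\,x+y\bigr),\\
r\cdot(k,x)&=\bigl(rk-\theta_2((r^2-r)\tp\ga{x}),\,rx\bigr)
\end{align*}
make $K(M)\times M$ an $R$-module, and there is an $R$-linear isomorphism from $\PR$ onto this module which sends $p(x)$ to $(0,x)$.
\end{thm}

\begin{proof}
Since $xy$ is bilinear in $x,y$ and $\ga{rx}=r^2\ga{x}$, lemma \ref{lm:psi} shows that $\psi$ annihilates the elements \eqref{eq:Q}. So it induces a linear map $\bar\psi:\Ker\varepsilon=L/Q\to K(M)$. Lemmas \ref{lm:phi} and \ref{lm:psi} give $\varepsilon\varphi=0$ and $\bar\psi\varphi={\rm Id}$ on the generators of $K(M)$. Hence $\varphi$ is injective.

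The image of $\varphi$ contains the values of $d_p$ and of all $p_r$, so $p$ is linear modulo $\IM\varphi$. Therefore any $z=\sum a_i\,p(x_i)$ is congruent to $p(\varepsilon(z))$ modulo $\IM\varphi$. As $p(0)=0$, we obtain $\Ker\varepsilon=\IM\varphi$. This proves exactness, and that $\bar\psi$ is inverse to $\varphi$.

By exactness, $(k,x)\mapsto\varphi(k)+p(x)$ is a bijection $K(M)\times M\to\PR$. The equations
\[
p(x)+p(y)=p(x+y)-\varphi\theta_1(xy),\qquad r\,p(x)=p(rx)-\varphi\theta_2(D(r)\tp\ga{x})
\]
show that it carries the two stated operations to those of $\PR$. So they define a module structure, and the inverse bijection is the required isomorphism.
\end{proof}

\section*{Perspectives}

By theorem \ref{th:main}, an element $\sum a_i\,p(x_i)$ with distinct $x_i$ is zero if and only if $\sum a_ix_i=0$ and the element \eqref{eq:q} of $K(M)$ is zero. This criterion might help to determine the kernel of the map $I_2\tp M\to\PR$, which is left open in \cite[\S6.3]{GH}. One may also ask whether the argument of section \ref{sec:der} adapts to the ideals generated by the elements $r^n-r$ studied in \cite{MP}. We have not pursued either question.

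\end{document}
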